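# Every shear flow on a long torus is unstable, uniformly in the viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Dolce, Montalto and Ventura proved that a periodic shear flow $(U(y),0)$ with $\nu<\|\partial_y^{-1}U\|_{L^2}$ is unstable for the forced 2D Navier–Stokes equations on tori of length $\gg1/\nu$. We prove instability on tori of fixed length, with a growth rate that stays bounded below down to $\nu=0$. For zero or small viscosity the required length is universal: every nonconstant $H^1$ shear flow is unstable once the aspect ratio is at least $50$. We prove instability of every wavenumber $\varepsilon\le1/50$ outside a band $\varepsilon\asymp\nu$, and we construct a profile that is stable in part of this band. For smooth profiles the instability is also nonlinear, uniformly in $\nu$.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\mathbb T_\alpha=\mathbb R/(2\pi/\alpha)\mathbb Z$. The mean $\langle\cdot\rangle$ and the norms $\|\cdot\|_p$ on $\mathbb T$ refer to the measure $dy/2\pi$, and $\|\cdot\|=\|\cdot\|_2$. The operator $\partial^{-1}$ multiplies the $n$-th Fourier coefficient by $1/(in)$ and annihilates constants.

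A *profile* is a real function $U\in H^1(\mathbb T)$ with $\langle U\rangle=0$ and $U\ne0$. By Galilean invariance, the zero mean is no restriction. For $\nu\ge0$, the flow $u_E=(U(y),0)$ is a steady solution on $\mathbb T_\alpha\times\mathbb T$ of
$$\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v-\nu(U'',0),\qquad \nabla\cdot v=0. \tag{1.1}$$
On vorticities $e^{i\varepsilon x}\omega(y)$, with $\varepsilon=\alpha k>0$, the linearized operator is
$$L_{\nu,\varepsilon}=\nu D-i\varepsilon\,(U-U''D^{-1}),\qquad D=\partial^2-\varepsilon^2 .$$
We let it act on the finite-energy space $H^{-1}(\mathbb T)$, where it is a bounded perturbation of $\nu D$. If $U\in H^2$, it has the same unstable eigenvalues on $L^2$. Put
$$\gamma(\nu,\alpha)=\sup\{\operatorname{Re}\lambda:\ \lambda\text{ is an eigenvalue of }L_{\nu,\alpha k}\text{ for some }k\ge1\},$$
$$\sigma=\|U\|,\qquad \nu_*=\|\partial^{-1}U\|,\qquad \Lambda=\frac{\|U'\|}{\|U\|}\ge1,\qquad \theta=\Big(1-\frac{\nu^2}{\nu_*^2}\Big)^{1/2}\quad(\nu<\nu_*).$$
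The Cauchy–Schwarz and Poincaré inequalities give $\sigma/\Lambda\le\nu_*\le\sigma$.

### 1.2 Previous results

Kolmogorov asked about the stability of $U=\sin y$ as $\nu\to0$, and Meshalkin and Sinai [MS] settled that case. For general profiles, Yudovich [Y] formally derived the long-wave instability criterion $\nu<\nu_*$.

The best general theorem is due to Colombo, Dolce, Montalto and Ventura [CDMV, Theorem 1.1]. For $U\in H^3$ and $\varepsilon\le\delta_0\nu$, they find a simple eigenvalue with
$$\Big|\lambda-\frac{\varepsilon^2}{\nu}(\nu_*^2-\nu^2)\Big|\le C\frac{\varepsilon^3}{\nu^2}, \tag{1.2}$$
and show that the remaining spectrum lies in $\operatorname{Re}\lambda\le-\nu/2$. The constants $\delta_0$ and $C$ depend on $\|U\|_{H^3}$. Estimate (1.2) gives instability when $\alpha\le c(U)\theta^2\nu$, with growth rate $O(\nu)$. On a fixed torus it gives no information as $\nu\to0$.

Their Remark 1.2 leaves open the range $\delta_0\nu\le\varepsilon\le1$, and whether the modes (1.2) are the most unstable ones. The later extensions to the $\beta$-plane [CDWW] and to resistive MHD [FFMP] also require $\varepsilon$ to be small in terms of $\nu$.

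For $\nu=0$, instability is known for particular classes of profiles [FSV, L]. The inviscid long-wave mechanism for a *fixed* profile is also classical. After rescaling, it is the instability of rapidly oscillating profiles studied by Belenkaya, Friedlander and Yudovich [BFY]; see also [B, GYM]. Unstable Euler eigenvalues of a smooth shear flow persist for sufficiently small viscosity [SF]. To my knowledge, these results provide neither a wavenumber threshold independent of the profile nor a quantitative range of viscosities.

### 1.3 New results

**Theorem 1 (fixed torus).** *There is an absolute constant $c>0$ such that the following holds for every profile $U$.*

*(a) If $\alpha\le1/50$ and $0\le\nu\le c\,\sigma\Lambda^{-4}$, then $\gamma(\nu,\alpha)\ge\sigma/500$.*

*(b) If $0\le\nu<\nu_*$ and $\alpha\le c\,\theta\Lambda^{-4}$, then $\gamma(\nu,\alpha)\ge c\,\sigma\theta^4\Lambda^{-6}$.*

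By (a), a torus of aspect ratio at least $50$ carries no nonconstant $H^1$ shear flow in the long direction that is spectrally stable for Euler. Part (b) covers all of Yudovich's range. It replaces the condition $\alpha\lesssim\theta^2\nu$ by $\alpha\lesssim\theta$, which is optimal for Kolmogorov flow (Section 7). For small $\nu$, Theorem 1 also shows that the modes (1.2) are not the most unstable ones.

**Theorem 2 (individual wavenumbers).** *There are absolute constants $c_0,c_1,c_2,C>0$ such that the following holds for every profile $U$.*

*(a) If $0<\varepsilon\le1/50$ and $0\le\nu\le c_1\varepsilon\sigma\Lambda^{-4}$, then $L_{\nu,\varepsilon}$ has an eigenvalue $\lambda$ with*
$$\operatorname{Re}\lambda\ge\frac{\varepsilon\sigma}5,\qquad \Big|\frac{\lambda}{\varepsilon\sigma}-1\Big|\le C\Big(\varepsilon+\Lambda\Big(\frac{\nu}{\varepsilon\sigma}\Big)^{1/4}\Big).$$

*(b) If $0<\varepsilon\le c_0\nu/\sigma$, then $L_{\nu,\varepsilon}$ has an algebraically simple eigenvalue $\lambda$ with*
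$$\Big|\operatorname{Re}\lambda-\frac{\varepsilon^2}{\nu}(\nu_*^2-\nu^2)\Big|\le C\,\frac{\varepsilon^4\nu_*^2}{\nu}\Big(1+\frac{\sigma^2}{\nu^2}\Big),$$
*and the rest of the spectrum has real part less than $-\nu/2$. If also $\nu<\nu_*$ and $\varepsilon\le c_2\theta\nu/\sigma$, then $\operatorname{Re}\lambda\ge\theta^2\varepsilon^2\nu_*^2/(2\nu)$.*

Thus, for fixed $U$ and small $\nu$, every $\varepsilon\le1/50$ outside a band $c(U)\nu\le\varepsilon\le C(U)\nu$ is unstable. One might expect the two unstable ranges to join, so that the hypothesis $\varepsilon\le\delta_0\nu$ of [CDMV] could be replaced by $\varepsilon\le\varepsilon_0(U)$. This is false.

**Theorem 3 (a stability window).** *There are a trigonometric polynomial profile $U$ and a number $d>0$ such that the spectrum of $L_{\nu,\varepsilon}$ lies in $\{\operatorname{Re}\lambda\le-d\nu\}$ whenever $0<\nu\le d$ and $|\varepsilon/\nu-1|\le d$.*

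For this profile and all small $\nu>0$, the set of unstable wavenumbers is disconnected.

For each fixed $\nu>0$, linear instability implies nonlinear instability [FPS]. Grenier's method [G] gives the following version, whose constants are uniform in $\nu$.

**Theorem 4 (nonlinear instability).** *Let $U$ be a smooth profile, and suppose $\gamma(\nu,\alpha)>0$ for all $\nu\in[0,\nu_1]$. For every $m\in\mathbb N$ there are $\eta,C>0$ with the following property. For all $\nu\in[0,\nu_1]$ and $\delta\in(0,1/2]$, equation (1.1) has a smooth mean-zero solution $v=(v_1,v_2)$ with*
$$\|v(0)-u_E\|_{H^m}\le\delta,\qquad \|v_2(T)\|_{L^2}\ge\eta\quad\text{for some }T\le C\log(1/\delta).$$

By Theorem 1, the hypothesis holds for every $\alpha\le1/50$ with $\nu_1=c\sigma\Lambda^{-4}$. It also holds for every $\nu_1<\nu_*$ if $\alpha\le c\,\theta(\nu_1)\Lambda^{-4}$.

The main new arguments are those for Theorems 2(a) and 3. In Sections 2–4, all constants are absolute.

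## 2. The viscous range: proof of Theorem 2(b)

In terms of the stream function, the limit $\varepsilon\to0$ is regular. The identity $UD\psi-U''\psi=D(U\psi)-2(U'\psi)'$ gives
$$D^{-1}L_{\nu,\varepsilon}D=\nu D-i\varepsilon B_\varepsilon,\qquad B_\varepsilon\psi=U\psi-2T_\varepsilon(U'\psi),\qquad T_\varepsilon=\partial D^{-1}. \tag{2.1}$$
The symbol of $T_\varepsilon$ is $-in/(n^2+\varepsilon^2)$. Setting $T_0=\partial^{-1}$, we have
$$\|T_\varepsilon g\|\le2\|g\|_1,\qquad \|(T_\varepsilon-T_0)g\|\le2\varepsilon^2\|g\|_1. \tag{2.2}$$
Thus $B_\varepsilon$ is bounded on $L^2$. It is also bounded on $H^1$, commutes with complex conjugation, and satisfies $\langle B_\varepsilon\psi\rangle=\langle U\psi\rangle$.

For $\nu>0$, the spectrum of $L_{\nu,\varepsilon}$ therefore consists of the numbers $\lambda=\nu(z-\varepsilon^2)$, where $z$ is an eigenvalue of
$$H_{\kappa,\varepsilon}=\partial^2-i\kappa B_\varepsilon,\qquad\kappa=\varepsilon/\nu. \tag{2.3}$$
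This operator has compact resolvent. By elliptic regularity, its eigenvalues and their multiplicities are the same on $L^2$ and on $H^1$.

Fix $\varepsilon$ and regard $\kappa$ as an independent complex parameter. Write
$$B_\varepsilon\psi=(1-2T_\varepsilon\partial)(U\psi)+2T_\varepsilon(U\psi').$$
The symbol of $1-2T_\varepsilon\partial$ is $(\varepsilon^2-n^2)/(\varepsilon^2+n^2)$. Hence
$$\|B_\varepsilon\psi\|\le C\sigma\|\psi\|_{H^1},\qquad\|\partial^{-1}B_\varepsilon1\|\le\nu_*. \tag{2.4}$$

On $\Sigma=\{\operatorname{Re}z\ge-1/2,\ |z|\ge1/4\}$, the operators $(z-\partial^2)^{-1}:L^2\to H^1$ are uniformly bounded. If $|\kappa|\sigma\le2c_0$ with $c_0$ small, a Neumann series shows that $\Sigma$ lies in the resolvent set of $H_{\kappa,\varepsilon}$. By continuity in $\kappa$, the Riesz projection for the circle $|z|=1/4$ has rank one. So there is exactly one eigenvalue $z(\kappa)$ with real part at least $-1/2$. It is simple, holomorphic in $\kappa$, and satisfies $|z|<1/4$.

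Write its eigenfunction as $\psi_0+\phi$, with $\psi_0$ constant and $\langle\phi\rangle=0$. Since $|z+n^2|\ge\frac34n^2$ for $n\ne0$, the nonzero Fourier modes of the eigenvalue equation and (2.4) give
$$\|\phi'\|\le\tfrac43|\kappa|\big(\nu_*|\psi_0|+C\sigma\|\phi'\|\big).$$
For small $c_0$, it follows that $\|\phi'\|\le2|\kappa|\nu_*|\psi_0|$. In particular $\psi_0\neq0$, and we take $\psi_0=1$. The mean of the equation is
$$z=-i\kappa\langle U\phi\rangle=i\kappa\langle(\partial^{-1}U)\phi'\rangle,$$
so $|z|\le2|\kappa|^2\nu_*^2$. As $\kappa\to0$ we have $\phi/\kappa\to i\partial^{-2}B_\varepsilon1$, and therefore
$$\frac{z(\kappa)}{\kappa^2}\to a_\varepsilon:=\sum_{n\ne0}\frac{n^2-\varepsilon^2}{n^2+\varepsilon^2}\,\frac{|\hat U_n|^2}{n^2},\qquad|a_\varepsilon-\nu_*^2|\le2\varepsilon^2\nu_*^2 .$$

The function $(z(\kappa)+z(-\kappa))/(2\kappa^2)$ is even, holomorphic and bounded by $2\nu_*^2$ on $|\kappa|<2c_0/\sigma$. For real $\kappa$ it equals $\operatorname{Re}z/\kappa^2$, because $z(-\kappa)=\overline{z(\kappa)}$. The Schwarz lemma gives
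$$|\operatorname{Re}z-\kappa^2a_\varepsilon|\le C\kappa^4\sigma^2\nu_*^2 .$$
Setting $\kappa=\varepsilon/\nu$ proves the expansion.

If $\nu<\nu_*\le\sigma$ and $\varepsilon\le c_2\theta\nu/\sigma$, the error is at most $2Cc_2^2$ times the main term $\theta^2\varepsilon^2\nu_*^2/\nu$. Choosing $c_2\le c_0$ small proves the last assertion. ∎

## 3. The range $\nu\ll\varepsilon$: proof of Theorem 2(a)

Dividing $U$, $\nu$ and $\lambda$ by $\sigma$, we may assume $\sigma=1$. Let $0<\varepsilon\le1/50$ and put
$$\mu=\nu/\varepsilon,\qquad\delta=\Lambda^2\mu^{1/2},\qquad s=\lambda/\varepsilon+\mu\varepsilon^2,\qquad V=s+iU .$$
The hypothesis is $\delta^2\le c_1$. We take $c_1\le1$, so that $\mu\le1$. By (2.1), the eigenvalue equation is
$$(g'-2V'\psi)'=\varepsilon^2g,\qquad g=V\psi-\mu\psi''. \tag{3.1}$$
We look for $s$ in the closed disc $K$ whose diameter is the interval $[1/4,4]$. For $s\in K$,
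$$|V|\ge\operatorname{Re}s\ge\tfrac14,\qquad\|V\|^2=|s|^2+1\le17,\qquad\|V'\|=\Lambda. \tag{3.2}$$
No estimate below involves $\|U\|_\infty$.

### 3.1 A determinant that is uniform in the viscosity

For $\mu=0$, Howard's substitution $\psi=VF$ [H] turns (3.1) into
$$F'=V^{-2}G,\qquad G'=\varepsilon^2V^2F. \tag{3.3}$$
Let $\mathsf M(s)$ be the monodromy matrix of this system over $[0,2\pi]$. It has determinant one. Set
$$\ell=2\pi\varepsilon,\qquad E_0(s)=\ell^{-2}\big(\operatorname{tr}\mathsf M(s)-2\big).$$

**Lemma 5.** *If $\delta$ is smaller than an absolute constant, there is a function $E_\mu$, holomorphic near $K$, with $|E_\mu-E_0|\le C\delta$ on $K$. If $s\in K$ and $E_\mu(s)=0$, then $\varepsilon(s-\mu\varepsilon^2)$ is an eigenvalue of $L_{\nu,\varepsilon}$.*

*Proof.* Given $\xi\in\mathbb C^2$ and $w\in L^2$, solve on $[0,2\pi]$
$$F'=V^{-2}(G+w),\qquad G'=\varepsilon^2V^2F,\qquad(F,G)(0)=\xi. \tag{3.4}$$
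By (3.2), the coefficients are bounded in $L^1$ by an absolute constant. Gronwall's inequality gives
$$\|F\|_\infty+\|G\|_\infty+\|F'\|_1\le C(|\xi|+\|w\|_1). \tag{3.5}$$
Define $\mathcal H(\xi,w)=(VF)'=V'F+V^{-1}(G+w)$, regarded as an element of $L^2(0,2\pi)=L^2(\mathbb T)$. Then
$$\|\mathcal H(\xi,w)\|\le C\Lambda(|\xi|+\|w\|_1)+4\|w\|. \tag{3.6}$$

For $h\in L^2(\mathbb T)$, let $r\in H^1(\mathbb T)$ be the Lax–Milgram solution of
$$Vr-\mu r''=\mu h',$$
with $r=0$ if $\mu=0$. Testing with $\bar r$ gives $\frac14\|r\|^2+\mu\|r'\|^2\le\mu\|h\|\|r'\|$. Consequently
$$\|r'\|\le\|h\|,\qquad\|r\|\le\mu^{1/2}\|h\|,\qquad\|r\|_\infty\le C\mu^{1/4}\|h\|,$$
the last bound by interpolation. So $Wh:=2V'r$ satisfies
$$\|Wh\|_1\le2\Lambda\mu^{1/2}\|h\|,\qquad\|Wh\|\le C\Lambda\mu^{1/4}\|h\|. \tag{3.7}$$

By (3.6) and (3.7), the linear map $h\mapsto\mathcal H(0,Wh)$ has norm at most $C(\delta+\delta^{1/2})\le\frac12$ on $L^2$. Hence the equation $h=\mathcal H(\xi,Wh)$ has a unique solution. It is linear in $\xi$, holomorphic in $s$ near $K$, and satisfies
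$$\|h\|\le C\Lambda|\xi|,\qquad \|Wh\|_1\le C\delta|\xi|.$$

Let $(F,G)$ solve (3.4) with this $w=Wh$. Define a $2\times2$ matrix and its determinant by
$$\mathsf N_\mu\xi=\big(\langle V^2F\rangle,\ \langle F'\rangle\big)=\Big(\frac{G(2\pi)-G(0)}{2\pi\varepsilon^2},\ \frac{F(2\pi)-F(0)}{2\pi}\Big),\qquad E_\mu=\det\mathsf N_\mu .$$
For $\mu=0$ the determinant is $-\ell^{-2}\det(\mathsf M-I)$, which agrees with the earlier definition of $E_0$. By (3.2) and (3.5), $|\mathsf N_0|\le C$ and $|\mathsf N_\mu-\mathsf N_0|\le C\delta$. This proves the estimate.

If $E_\mu(s)=0$, some $\xi\ne0$ gives periodic $F$ and $G$. Then $h=(VF)'$ as distributions on $\mathbb T$. The function $\psi=VF+r\in H^1(\mathbb T)$ satisfies
$$g:=V\psi-\mu\psi''=V^2F,\qquad g'-2V'\psi=V^2F'-2V'r=G .$$
Since $G'=\varepsilon^2g$, it solves (3.1). It belongs to $H^3$ when $\mu>0$. Finally $\psi\ne0$, since otherwise $F=G=0$. ∎

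### 3.2 The inviscid determinant

Put $f(s)=\langle(s+iU)^{-2}\rangle$ and $\beta(s)=(|s|^2+1)/(\operatorname{Re}s)^2$. We parametrize $K$ by
$$s=\frac{1+\zeta}{1-\zeta},\qquad|\zeta|\le\frac35 .$$
Then $\operatorname{Re}s=(1-|\zeta|^2)/|1-\zeta|^2$. Since $|f|\le(\operatorname{Re}s)^{-2}$, we obtain
$$\frac{|(s^2-1)f|}{|1-\zeta|^2}\le\frac{4|\zeta|}{(1-|\zeta|^2)^2},\qquad\frac{\beta}{|1-\zeta|^2}=\frac{2(1+|\zeta|^2)}{(1-|\zeta|^2)^2},\qquad\beta\le17. \tag{3.8}$$

**Lemma 6.** *For $s\in K$,*
$$|E_0(s)-(s^2-1)f(s)|\le0.127\,\ell^2\beta^2\le0.00201\,\beta^2. \tag{3.9}$$
*For real $s\ge1$,*
$$\operatorname{Re}f(s)\ge\frac{s^2-1}{(s^2+1)^2}. \tag{3.10}$$

*Proof.* We expand $\mathsf M$ in iterated integrals, as in Lyapunov's treatment of Hill's equation (see [MW]). The coefficient matrix of (3.3) is off-diagonal. So only products of even length, with $V^2$ and $V^{-2}$ alternating, contribute to the trace. Combining the two alternating patterns gives $E_0=\sum_{n\ge1}\ell^{2n-2}\tau_n$, where
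$$\tau_n=\frac1{(2\pi)^{2n}}\int_{0<y_1<\dots<y_n<2\pi}\ \prod_{j=1}^n\Big(V(y_j)^{-2}\int_{y_j}^{y_{j+1}}V^2\,dy\Big)\,dy_1\cdots dy_n$$
and $y_{n+1}=y_1+2\pi$. In particular $\tau_1=\langle V^2\rangle\langle V^{-2}\rangle=(s^2-1)f$.

The $n$ arcs partition the circle, so the arithmetic–geometric mean inequality gives
$$|\tau_n|\le\frac{\langle|V|^{-2}\rangle^n}{n!}\Big(\frac{\langle|V|^2\rangle}{n}\Big)^n\le\frac{\beta^n}{n!\,n^n}.$$
We have $\ell^2\le(\pi/25)^2<0.0158$, and hence $x:=\ell^2\beta<0.27$. Now (3.9) follows from
$$\sum_{n\ge2}\frac{x^{n-2}}{n!\,n^n}\le\frac18+\frac{x}{162}+\frac{x^2}{6144(1-x)}<0.127 .$$

For (3.10), let $t=s^2\geq1$ and $\varphi(q)=(t-q)/(t+q)^2$. Then $\operatorname{Re}f(s)=\langle\varphi(U^2)\rangle$. For $q\ge0$,
$$\varphi(q)-\varphi(1)-\varphi'(1)(q-1)=\frac{(q-1)^2\,[(3t-1)(t+q)+2t(t+1)]}{(t+q)^2(t+1)^3}\ge0 .$$
Put $q=U^2$ and average, using $\langle U^2\rangle=1$. ∎

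### 3.3 Existence of a zero

The leading term $(s^2-1)f(s)$ vanishes at $s=1$. However, $f(1)$ is arbitrarily small for profiles close to a square wave. The implicit function theorem would therefore not give a threshold independent of $U$, and we use Harnack's inequality instead.

Let $e_\mu(\zeta)=E_\mu(s)/(1-\zeta)^2$. Estimates (3.8)–(3.10) give three bounds on $e_0$.

- At $\zeta=0$ we have $s=1$ and $\beta=2$, so $|e_0(0)|\le0.00804$.
- At $\zeta=1/5$ we have $s=3/2$ and $\beta=13/9$, so
$$|e_0(\tfrac15)|\ge\frac{25}{16}\Big(\frac{25}{169}-0.00201\cdot\frac{169}{81}\Big)>0.2245 .$$
- On $|\zeta|=3/5$,
$$|e_0|\le\frac{375}{64}+0.00201\cdot17\cdot\frac{425}{64}<6.09 .$$

By Lemma 5, we can fix $c_1$ so that $|e_\mu-e_0|\le5\cdot10^{-5}$ on the disc. Using the maximum principle for the last bound, we get
$$|e_\mu(0)|<0.0081,\qquad|e_\mu(\tfrac15)|>0.224,\qquad\max_{|\zeta|\le3/5}|e_\mu|<6.1 .$$

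Suppose $e_\mu$ has no zero in $|\zeta|\le3/5$. Then $u=\log(6.1/|e_\mu|)$ is positive and harmonic there. Harnack's inequality gives
$$u(0)\le\frac{3/5+1/5}{3/5-1/5}\,u(\tfrac15)=2u(\tfrac15).$$
Hence $|e_\mu(0)|\ge0.224^2/6.1>0.0082$, a contradiction.

So $E_\mu$ has a zero in $K$. Every such zero gives an eigenvalue with $\operatorname{Re}\lambda\ge\varepsilon(\frac14-\varepsilon^2)\ge\varepsilon/5$.

### 3.4 A zero near $s=1$

On the disc $|s-1|\le1/2$, which is contained in $K$, we have $|f''|\le96$. Let $a=|f(1)|$, $b=|f'(1)|$ and $0<t\le1/6$. Taylor's formula and (3.10) at $s=1+t$ give $a+tb\ge t/3-48t^2$. Moreover,
$$\max\{|a-tb|,\ |a-3tb|\}=|a-2tb|+tb\ge\frac{a+tb}3 .$$
Therefore $|f|\ge t/9-448t^2$ on at least one of the circles $|s-1|=t$ and $|s-1|=3t$. If $t\le t_0:=10^{-5}$, then $|(s^2-1)f|\ge t^2/10$ on that circle.

By Lemmas 5 and 6, $|E_\mu-(s^2-1)f|\le C_1(\varepsilon^2+\delta)$ on $K$. Choose $t$ by $t^2=20C_1(\varepsilon^2+\delta)$. If $t\le t_0$, Rouché's theorem gives a zero of $E_\mu$ with $|s-1|\le3t$. If $t>t_0$, the zero found in Section 3.3 satisfies $|s-1|\le3\le3t/t_0$.

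In both cases there is a zero $s\in K$ with $|s-1|\le C(\varepsilon+\Lambda\mu^{1/4})$. Since $\lambda/\varepsilon=s-\mu\varepsilon^2$, this proves Theorem 2(a). ∎

## 4. Proof of Theorem 1

If $0<\alpha\le\varepsilon_1$, some multiple $\alpha k$ lies in $[\varepsilon_1/2,\varepsilon_1]$. Put $c_3=c_1/100$.

If $\alpha\le1/50$ and $\nu\le c_3\sigma\Lambda^{-4}$, choose $\alpha k\in[1/100,1/50]$. Theorem 2(a) gives $\gamma\ge\sigma/500$. For small $c$, this proves (a), and also (b) in this range of $\nu$.

It remains to prove (b) when $c_3\sigma\Lambda^{-4}<\nu<\nu_*$. Let $\varepsilon_1=c_2\theta\nu/\sigma$. If $c\le c_2c_3$, then $\alpha\le c\theta\Lambda^{-4}\le\varepsilon_1$. Choose $\alpha k\in[\varepsilon_1/2,\varepsilon_1]$. Theorem 2(b) and $\nu_*\ge\sigma/\Lambda$ give
$$\gamma\ge\frac{\theta^2\varepsilon_1^2\nu_*^2}{8\nu}=\frac{c_2^2}{8}\,\theta^4\nu\,\frac{\nu_*^2}{\sigma^2}\ge\frac{c_2^2c_3}{8}\,\sigma\theta^4\Lambda^{-6}. \qquad ∎$$

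## 5. A stability window: proof of Theorem 3

We construct a profile $U=\Psi'$ for which the operator $H_{1,0}$ of (2.3) has no eigenvalue with $\operatorname{Re}z\ge0$. The function $\Psi$ will be bounded and rapidly oscillating. The limiting spectral problem depends on the weak limits of both $\Psi^2$ and $\Psi^3$, and we use the cubic limit to stabilize it.

**Step 1: a system with no derivatives of $\Psi$.** Let $\Psi$ be real and smooth, and put $\Phi=i\Psi$. Suppose $H_{1,0}\psi=z\psi$. Differentiating this equation, and separately averaging it, gives
$$\psi'''+\Phi''\psi-\Phi'\psi'=z\psi'+P,\qquad z\langle\psi\rangle=\langle\Phi\psi'\rangle,$$
where $P$ is a constant. As in the theory of singular Sturm–Liouville operators [SS], we introduce quasi-derivatives:
$$a=\psi'+\Phi\psi,\qquad b=\psi''+\Phi'\psi-2\Phi\psi'-\Phi^2\psi .$$
Direct differentiation gives
$$\begin{aligned}
\psi'&=a-\Phi\psi,\\
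a'&=b+3\Phi a-2\Phi^2\psi,\\
b'&=z\psi'+P-2\Phi b-5\Phi^2a+3\Phi^3\psi,\\
z\langle\psi\rangle&=\langle\Phi a-\Phi^2\psi\rangle .
\end{aligned} \tag{5.1}$$

**Step 2: an a priori bound.** We claim that if $\|\Psi\|_\infty\le M$, then every eigenvalue with $\operatorname{Re}z\ge0$ satisfies $|z|\le C_M$. Put
$$f_1=-3\Phi a+2\Phi^2\psi,\qquad f_0=2\Phi b+5\Phi^2a-3\Phi^3\psi .$$
Then $b=a'+f_1$ and $P=\langle f_0\rangle$. The third equation of (5.1) can be written in the two forms
$$(z-\partial^2)\psi'=(\Phi\psi)''+f_1'+f_0-\langle f_0\rangle,$$
$$(z-\partial^2)a=z\Phi\psi+f_1'+f_0-\langle f_0\rangle .$$
Suppose $\rho=|z|^{1/2}\ge1$, and let
$$X=\|\psi'\|+\|a'\|/\rho,\qquad Y=\|f_1\|+\|f_0\|/\rho .$$
By the definitions, $Y\le C_M(\|\psi\|+X)$. Since $|z+n^2|\ge\max(\rho^2,n^2)\ge\rho|n|$, the two equations give
$$X\le2M\|\psi\|+2Y/\rho,\qquad\rho\,\|\psi-\langle\psi\rangle\|\le M\|\psi\|+Y .$$
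The equation for the mean gives $\rho^2|\langle\psi\rangle|\le MX$. For large $\rho$ we obtain first $X+Y\le C_M\|\psi\|$, and then $\|\psi\|\le C_M\|\psi\|/\rho$. This bounds $\rho$.

**Step 3: a stable effective operator.** For smooth real functions $m_2$ and $m_3$, define
$$H^{\rm eff}\psi=\psi''+\partial^{-1}\big[3im_3\psi-2(m_2\psi)'-5m_2\psi'\big]+\langle m_2\psi\rangle .$$
For small $\eta>0$, take
$$m_2=\eta\,(3+2\cos y),\qquad 3m_3=1-156\,\eta\cos y .$$
Then $H^{\rm eff}=H^0+\eta J$, where $H^0=\partial^2+i\partial^{-1}$ and $J$ is bounded on $L^2$ and independent of $\eta$.

The operator $H^0$ is self-adjoint. Its symbol is $-n^2+1/n$ for $n\ne0$, and $0$ for $n=0$. So its kernel is spanned by $1$ and $e^{iy}$, and all its other eigenvalues are at most $-2$.

The orthogonal projections of $J1$ and $Je^{iy}$ onto this kernel are $3-(78+2)e^{iy}$ and $1-(6+15)e^{iy}$. The compression of $J$ to the kernel is therefore
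$$\begin{pmatrix}3&1\\-80&-21\end{pmatrix},$$
whose eigenvalues are $-1$ and $-17$. By first-order perturbation theory for a semisimple eigenvalue [K, II §2.3 and VII §1.3], the two eigenvalues of $H^{\rm eff}$ near zero are $-\eta+o(\eta)$ and $-17\eta+o(\eta)$. All the others have real part at most $-2+\eta\|J\|$. Fix $\eta>0$ so that every eigenvalue of $H^{\rm eff}$ has negative real part.

**Step 4: realizing $m_2$ and $m_3$ as weak limits.** Since $m_2>0$, the equation
$$r^2=(m_3/m_2)\,r+m_2$$
has smooth roots $r_-(y)<0<r_+(y)$. Let $t=-r_-/(r_+-r_-)\in(0,1)$. Define $\tilde\Psi_N(y)=r_+(y)$ if the fractional part of $Ny/2\pi$ is less than $t(y)$, and $\tilde\Psi_N(y)=r_-(y)$ otherwise.

These functions are uniformly bounded and converge weak-$*$ to $tr_++(1-t)r_-=0$. The quadratic equation then shows that their squares converge weak-$*$ to $m_2$, and their cubes to $m_3$.

Let $\Psi_N$ be a Fejér mean of $\tilde\Psi_N$ with $\|\Psi_N-\tilde\Psi_N\|_1\le1/N$. The $\Psi_N$ are uniformly bounded real trigonometric polynomials with the same three weak limits. In particular, they are nonconstant for large $N$. For $\Phi_N=i\Psi_N$ we have
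$$\Phi_N\overset{*}{\rightharpoonup}0,\qquad\Phi_N^2\overset{*}{\rightharpoonup}-m_2,\qquad\Phi_N^3\overset{*}{\rightharpoonup}-im_3. \tag{5.2}$$

**Step 5: passage to the limit.** Suppose that, for infinitely many $N$, the operator $H_{1,0}$ with $U=\Psi_N'$ has an eigenvalue $z_N$ with $\operatorname{Re}z_N\ge0$. By Step 2, the $z_N$ are bounded. Normalize the corresponding solutions of (5.1) by $\|(\psi_N,a_N,b_N)\|_\infty=1$.

The constants $P_N=\langle f_0\rangle$ are then bounded, and by (5.1) the solutions are uniformly Lipschitz. Along a subsequence, $z_N\to z$, $P_N\to P$, and the solutions converge uniformly to a nonzero triple $(\psi,a,b)$. By (5.2), the limit satisfies
$$\psi'=a,\qquad a'=b+2m_2\psi,\qquad b'=z\psi'+P+5m_2a-3im_3\psi,\qquad z\langle\psi\rangle=\langle m_2\psi\rangle .$$
The first two equations show that $\psi\ne0$. Eliminating $a$, $b$ and $P$ gives $H^{\rm eff}\psi=z\psi$ with $\operatorname{Re}z\ge0$. This contradicts Step 3.

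We can therefore fix $U=\Psi_N'\neq0$ such that $H_{1,0}$ has no spectrum in $\operatorname{Re}z\ge0$. Its resolvent is continuous on this closed half-plane and tends to zero at infinity there, so it is uniformly bounded.

If $0<\nu\le d\le1/2$ and $\kappa=\varepsilon/\nu$ satisfies $|\kappa-1|\le d$, then (2.2) gives
$$\|H_{\kappa,\varepsilon}+d-H_{1,0}\|_{L^2\to L^2}\le C_U\,d .$$
For small $d$, a Neumann series shows that $H_{\kappa,\varepsilon}+d$ has no spectrum in $\operatorname{Re}z\ge0$. Since $\lambda=\nu(z-\varepsilon^2)$, the theorem follows. ∎

## 6. Nonlinear instability: proof of Theorem 4

By compactness, it suffices to treat $\nu$ in a neighbourhood of a given $\nu_0\in[0,\nu_1]$. Write $\gamma=\gamma(\nu_0,\alpha)>0$. Constants may now depend on $U$, $\alpha$ and $\nu_0$, but not on $\nu$ or $\delta$.

**Linear estimates.** Fix $\varepsilon=\alpha k$ with $k\ge1$. On $L^2(\mathbb T)$, write
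$$L_\nu:=L_{\nu,\varepsilon}=A_\nu+\mathcal K,\qquad A_\nu=\nu D-i\varepsilon U,\qquad\mathcal K=i\varepsilon U''D^{-1}.$$
The operator $A_\nu$ generates a contraction semigroup. The operator $\mathcal K$ is trace class, with operator norm at most $\|U''\|_\infty/\alpha$. In particular $\gamma<\infty$, and the spectrum of $L_\nu$ in $\operatorname{Re}\lambda>0$ consists of eigenvalues.

As $\nu\to\nu_0$, the operators $A_\nu$ and $L_\nu^*$ converge on the common core $C^\infty(\mathbb T)$. By the Trotter–Kato theorem, their semigroups converge strongly. So do the resolvents $(\lambda-A_\nu)^{-1}$ for $\operatorname{Re}\lambda>0$. We draw two conclusions.

*(i) Each unstable eigenvalue of $L_{\nu_0}$ is a limit of eigenvalues of $L_\nu$* (compare [SF]).

The unstable eigenvalues are the zeros of the Fredholm determinant $\det(I-(\lambda-A_\nu)^{-1}\mathcal K)$ in $\operatorname{Re}\lambda>0$. These holomorphic functions are locally uniformly bounded. They converge pointwise as $\nu\to\nu_0$, because $(\lambda-A_\nu)^{-1}\mathcal K$ converges in trace norm. They also tend to $1$ as $\operatorname{Re}\lambda\to\infty$. The theorems of Vitali and Hurwitz give (i).

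*(ii) For $\nu$ near $\nu_0$ and all $m\ge0$, we have $\|e^{tL_\nu}\|_{H^m\to H^m}\le C_me^{5\gamma t/4}$.*

By Duhamel's formula, $e^{tL_\nu}=e^{tA_\nu}+R_\nu(t)$, where
$$R_\nu(t)=\int_0^te^{(t-\tau)A_\nu}\,\mathcal K\,e^{\tau L_\nu}\,d\tau .$$
This operator is compact. For fixed $t$ it converges in norm to $R_{\nu_0}(t)$, by the strong convergence above, the compactness of $\mathcal K$, and dominated convergence.

The growth bound of a semigroup is the maximum of its spectral bound and its essential growth bound [EN, Corollary IV.2.11]. For $e^{tL_{\nu_0}}$ these are at most $\gamma$ and $0$, respectively. So there is $t_0>0$ with $3+\|e^{t_0L_{\nu_0}}\|\le e^{5\gamma t_0/4}$. For $\nu$ near $\nu_0$,
$$\|e^{t_0L_\nu}\|\le2+\|R_{\nu_0}(t_0)\|\le3+\|e^{t_0L_{\nu_0}}\|\le e^{5\gamma t_0/4}.$$
Iterating, and using $\|e^{tL_\nu}\|\le e^{t\|\mathcal K\|}$ for $t\le t_0$, proves (ii) for $m=0$. For $m\ge1$, solutions of $\partial_t\omega=L_\nu\omega$ satisfy the energy inequality
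$$\frac d{dt}\|\partial^m\omega\|\le C_m\|\omega\|_{H^{m-1}}, \tag{6.1}$$
uniformly in $\nu\ge0$. Induction on $m$ completes the proof of (ii).

**The nonlinear construction.** We follow [G]. By (i), there is $k_0$ such that, for $\nu$ near $\nu_0$, the operator $L_{\nu,\alpha k_0}$ has an eigenvalue $\lambda_\nu$ with $\gamma_\nu:=\operatorname{Re}\lambda_\nu\ge3\gamma/4$. Normalize its eigenfunction $\omega_\nu=D\psi_\nu$ by $\|\omega_\nu\|=1$. By (6.1), $\omega_\nu$ is uniformly bounded in every $H^m$. Since $1\le\|\psi_\nu\|\|D\omega_\nu\|$, the norm $\|\psi_\nu\|$ is bounded below. Set
$$u^{(1)}=\nabla^\perp\operatorname{Re}\big(e^{\lambda_\nu t+i\alpha k_0x}\psi_\nu\big).$$

Fix an integer $n\geq2$ with $3(n+1)\gamma/4\ge\|U'\|_\infty+2$. For $2\le j\le n$, let $u^{(j)}$ solve the linearization of (1.1) with zero initial data and force $-\sum_{l=1}^{j-1}u^{(l)}\cdot\nabla u^{(j-l)}$.

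These fields have zero mean and contain only $x$-frequencies $|k|\le nk_0$. We shrink the neighbourhood of $\nu_0$ so that (ii) holds for $1\le k\le nk_0$. Negative $k$ follow by conjugation, and the mode $k=0$ evolves by the heat semigroup. Since $j\gamma_\nu\ge3\gamma/2>5\gamma/4$ for $j\ge2$, Duhamel's formula and induction give
$$\|u^{(j)}(t)\|_{H^m}\le C_{m}e^{j\gamma_\nu t}\qquad(1\le j\le n,\ m\ge0).$$

For $\delta'>0$, put $u^{\rm app}=\sum_{j\le n}(\delta')^ju^{(j)}$ and $Z(t)=\delta'e^{\gamma_\nu t}$. Let $\rho\in(0,1)$ be a small constant. While $Z\le\rho$, we have $\|\nabla u^{\rm app}\|_\infty\le1$, and $u_E+u^{\rm app}$ solves (1.1) up to an error of $L^2$ norm at most $CZ^{n+1}$.

Let $v$ be the global smooth solution of (1.1) with the same initial data, and let $w=v-u_E-u^{\rm app}$. The energy estimate gives
$$\frac d{dt}\|w\|_{L^2}\le(\|U'\|_\infty+1)\|w\|_{L^2}+CZ^{n+1}.$$
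By the choice of $n$, we get $\|w\|_{L^2}\le CZ^{n+1}$. Therefore $\|v_2\|_{L^2}\ge c'Z-CZ^2$ for some $c'>0$.

Take $\rho\le c'/(2C)$. Take $\delta'=c''\delta$, where $c''\le\rho$ and $c''\|u^{(1)}(0)\|_{H^m}\le1$. At the time $T=\gamma_\nu^{-1}\log(\rho/\delta')\le C\log(1/\delta)$, we have $\|v_2(T)\|_{L^2}\ge c'\rho/2$. ∎

## 7. Sharpness

**The factor $\theta$ in the condition on $\alpha$ is optimal.** Let $U=\sin y$, so that $\Lambda=1$ and $\nu_*^2=1/2$. We use the recursion of [MS]. Put $d_n=n^2+\varepsilon^2$, $\rho_n=1-1/d_n$ and $h_n=\rho_n\hat\omega_n$. An eigenfunction with $\operatorname{Re}\lambda>0$ satisfies
$$(\lambda+\nu d_n)\hat\omega_n=\tfrac\varepsilon2(h_{n+1}-h_{n-1}).$$
Multiply by $\bar h_n$, sum over $\mathbb Z$, and take real parts. This gives $\sum_n(\operatorname{Re}\lambda+\nu d_n)\rho_n|\hat\omega_n|^2=0$. If $\varepsilon\ge1$, it follows that $h=0$ and then $\omega=0$. So $\varepsilon<1$.

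Set $a_n=2(\lambda+\nu d_n)/(\varepsilon\rho_n)$, which has positive real part for $n\ne0$. Summing instead over $\pm n\ge1$ gives
$$\sum_{\pm n\ge1}\operatorname{Re}a_n\,|h_n|^2\le|h_0||h_{\pm1}| .$$
Hence $h_0\ne0$ and $|h_{\pm1}|\le|h_0|/\operatorname{Re}a_1$. The equation for $n=0$ then yields
$$2\ge|a_0|\operatorname{Re}a_1>\frac{2\nu\varepsilon^3}{1-\varepsilon^2}\cdot\frac{2\nu}{\varepsilon^3},\qquad\text{so}\qquad\varepsilon^2<1-\frac{\nu^2}{\nu_*^2}.$$
Thus instability of this flow requires $\nu<\nu_*$ and $\alpha<\theta$, while Theorem 1(b) gives instability for $\alpha\le c\theta$. This also shows that, near $\nu=\nu_*$, the condition $\varepsilon\le\delta_0\nu$ alone does not make the eigenvalue (1.2) unstable.

**The universal constant.** Let $U$ be the triangular wave with slopes $\pm1$ and corners at $\pm\pi/2$, and let $\nu=0$. The vorticity of an unstable mode is a combination of point masses at the two corners. The Green's function of $D$ is $-\cosh(\varepsilon(\pi-|y|))/(2\varepsilon\sinh\pi\varepsilon)$, and the resulting $2\times2$ problem gives
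$$\lambda^2=(\coth x-x)(x-\tanh x),\qquad x=\pi\varepsilon/2 .$$
This is negative for $\varepsilon\ge0.77$. The best constant that can replace $1/50$ in the inviscid instability statement therefore lies in $[0.02,\,0.77]$.

I do not know its exact value, nor whether the dependence on $\Lambda$ can be removed from Theorem 1(b).
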